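\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\title{Macdonald polynomials, minuscule posets, and preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

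\begin{document}

\begin{abstract}
Macdonald's tableau formula writes each Macdonald polynomial of type $A$ as a sum over tableaux with completely factored coefficients. We prove such a formula for every simply-laced root system and every dominant weight supported on minuscule nodes (at most two of them in type $D$), with reverse plane partitions in place of tableaux. This includes the weights $a\omega_1+b\omega_6$ of $E_6$ and $a\omega_7$ of $E_7$. We deduce a Cauchy identity for Macdonald polynomials for every simply-laced Hermitian symmetric pair, and a bounded version of it. At $t=0$ we explain the identity by counting modules for a preprojective algebra over a finite field. This extends the $q$-Burge correspondence of Karp and Thomas to every Dynkin diagram with a minuscule node.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent Much of the combinatorics of the Macdonald polynomials of type $A$ rests on the \emph{tableau formula} and the \emph{Cauchy identity} \cite[VI.(7.13$'$), VI.(4.13)]{Mac95}:
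\begin{equation}\label{typeA}
P_\lambda(\mathbf x)=\sum_T\psi_T\,\mathbf x^T,\qquad \prod_{i,j}F(x_iy_j)=\sum_\lambda b_\lambda P_\lambda(\mathbf x)P_\lambda(\mathbf y),\qquad F(\xi):=\frac{(t\xi;q)_\infty}{(\xi;q)_\infty}.
\end{equation}
Here $\psi_T$ and $b_\lambda$ are products of factors $(1-q^at^b)^{\pm1}$. For other root systems one has the formula of Ram and Yip \cite{RY}, but it is a sum over alcove walks, which are far more numerous than the vectors in a weight basis.

Karp and Thomas \cite{KT} proved the $t=0$ case of the Cauchy identity by a probabilistic bijection, the \emph{$q$-Burge correspondence}. They showed that it counts modules over the preprojective algebra of a path, sorted by socle filtration. A pair of tableaux then appears as a reverse plane partition of a rectangle. At the end of \cite[Section 8]{KT} they proposed replacing the path by any Dynkin diagram with a minuscule node. We carry this out, and show that the resulting combinatorics governs Macdonald polynomials for all $q$ and $t$.

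Let $m$ be a minuscule node of a connected simply-laced Dynkin diagram $I$, and let $\sP_m$ be its minuscule poset. Each $p\in\sP_m$ has a color $c(p)\in I$ and a height $h(p)$. The minimum has color $m$ and height $1$, and the maximum has color $m^*$, where $\omega_{m^*}=-w_0\omega_m$. Adjoin a new minimum $\hat0$ and a new maximum $\hat1$. Two elements of $\sP_m$ are \emph{linked} if their colors are adjacent. We also link $\hat0$ to the elements of color $m$, and $\hat1$ to those of color $m^*$. For an order-reversing integer function $\sigma$, put $\sigma_{pp'}:=\sigma(p)-\sigma(p')$ and $h_{pp'}:=\frac12(h(p')-h(p))$, and define
\begin{equation}\label{psi}
\psi(\sigma):=\frac{\prod_{p<p'\text{ linked}}f(\sigma_{pp'};h_{pp'}-\frac12)}{\prod_{p<p',\ c(p)=c(p')}f(\sigma_{pp'};h_{pp'})\,f(\sigma_{pp'};h_{pp'}-1)},\qquad f(n;d):=\frac{(t^{d+1};q)_n}{(qt^d;q)_n}.
\end{equation}
The denominator involves only elements of $\sP_m$. Our main result is the following (see Theorem \ref{tower}).

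\begin{thm}\label{intro_tableau}
\begin{enumerate}
\item For all $n\in\N$ we have
\[
P_{n\omega_{m^*}}=\sum_\sigma\frac{\psi(\sigma)}{\psi(\sigma_{\max})}\,e^{-n\omega_m+\sum_{p\in\sP_m}\sigma(p)\alpha_{c(p)}},
\]
summed over all order-reversing $\sigma$ with $\sigma(\hat0)=n$ and $\sigma(\hat1)=0$, where $\sigma_{\max}$ is the largest such function.
\item Let $\lambda$ be any dominant weight supported on minuscule nodes, at most two of them if $I$ has type $D$. Then $P_\lambda$ is given by a sum of the same form, over the order-reversing functions with prescribed boundary values on an explicit poset (see Examples \ref{eg_towers} and \ref{eg_E6}).
\end{enumerate}
\end{thm}

Part (ii) covers all weights in type $A$, the weights $a\omega_1+b\omega_l$ and $a\omega_{l-1}+b\omega_l$ of $D_l$, the weights $a\omega_1+b\omega_6$ of $E_6$, and the weights $a\omega_7$ of $E_7$. Every coefficient in the sum is positive for $0<q,t<1$ and equals $1$ at $q=t$. So the number of terms is the dimension of the irreducible representation with highest weight $\lambda$. We do not treat other weights, and in particular we say nothing about $E_8$.

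To state the Cauchy identity, let $\Phi_m$ be the set of roots in which $\alpha_m$ has coefficient $1$. Let $P^K_\nu$ denote the Macdonald polynomials of the Levi subsystem $K:=I\setminus\{m\}$. Let $\gamma_1,\dots,\gamma_r$ be the usual strongly orthogonal roots in $\Phi_m$: $\gamma_1$ is the highest root, $\gamma_2$ is the highest root of the component containing $m$ of the subdiagram orthogonal to $\gamma_1$, and so on. The poset $\sP_m$ has $r$ elements of color $m$, at heights $1+2\kappa(a-1)$ for $1\le a\le r$, where
\[
\begin{array}{c|ccccc}
(I,m)&(A_{k+l-1},k)&(D_l,l)&(D_l,1)&(E_6,1)&(E_7,7)\\\hline
r&\min(k,l)&\lfloor l/2\rfloor&2&2&3\\
\kappa&1&2&l-2&3&4
\end{array}
\]
For a partition $\mu=(\mu_1,\dots,\mu_r)$, put $\gamma(\mu):=\sum_a\mu_a\gamma_a$ and
\[
b_\mu:=\prod_{a=1}^rf(\mu_a;\kappa(r-a))\prod_{1\le a<a'\le r}\frac{f(\mu_a-\mu_{a'};\kappa(a'-a-1))}{f(\mu_a-\mu_{a'};\kappa(a'-a))}.
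\]

\begin{thm}\label{intro_cauchy}
We have the Cauchy identity
\begin{equation}\label{cauchy}
\prod_{\beta\in\Phi_m}F(e^\beta)=\sum_\mu b_\mu P^K_{\gamma(\mu)},
\end{equation}
and for all $n\in\N$ its bounded version
\begin{equation}\label{bounded}
e^{n\omega_m}P_{n\omega_{m^*}}=\sum_{\mu_1\le n}b_\mu\prod_{a=1}^r\frac{f(n-\mu_a;\kappa(a-1))}{f(n;\kappa(a-1))}\,P^K_{\gamma(\mu)}.
\end{equation}
\end{thm}

At $q=t$, \eqref{cauchy} is the Hua--Kostant--Schmid decomposition of the polynomial ring of a Hermitian symmetric space \cite{Sch}. In type $A$ it is the Cauchy identity in \eqref{typeA}.

\begin{eg}
For $(E_7,7)$ we obtain an identity for Macdonald polynomials of type $E_6$:
\[
\prod_{\nu\in W\omega_1}F(ue^\nu)=\sum_{\mu_1\ge\mu_2\ge\mu_3\ge0}b_\mu\,u^{|\mu|}\,P_{(\mu_1-\mu_2)\omega_1+(\mu_2-\mu_3)\omega_6},
\]
where the product has $27$ factors. The coefficient of $u^2$ is
\[
\frac{(1-t)(1-qt)}{(1-q)(1-q^2)}P_{2\omega_1}+\frac{(1-t)(1-t^5)}{(1-q)(1-qt^4)}P_{\omega_6}.
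\]
\end{eg}

Finally, we return to finite fields. Let $\Pi$ be the preprojective algebra of $I$ over $\mathbb F_{1/q}$. Let $\cC$ be the category of finite-dimensional $\Pi$-modules whose socle is concentrated at $m$. To $M\in\cC$ we attach a function $\mathbf a_M:\Phi_m\to\N$, recording a Harder--Narasimhan filtration, and a reverse plane partition $\sigma_M$ of $\sP_m$, recording the socle filtration. Give the isomorphism class of $M$ the \emph{mass} $q^{-\ip{\mathbf d}{\mathbf d}/2}/|\Aut M|$, where $\mathbf d=\sum_i(\dim M_i)\alpha_i$. Let $\psi^\circ$ be the product \eqref{psi} with $\hat0$ omitted and $\sigma(\hat1)=0$.

\begin{thm}\label{intro_burge}
\begin{enumerate}
\item The modules with $\mathbf a_M=\mathbf a$ have total mass $\prod_{\beta\in\Phi_m}1/(q;q)_{\mathbf a(\beta)}$.
\item The modules with $\sigma_M=\sigma$ have total mass $\psi^\circ(\sigma)|_{t=0}$.
\item The conditional distributions of $\sigma_M$ given $\mathbf a_M$, and of $\mathbf a_M$ given $\sigma_M$, form a probabilistic bijection between the terms on the two sides of \eqref{cauchy} at $t=0$. In type $A$ it is the $q$-Burge correspondence. As $1/q\to\infty$ through powers of a fixed prime, it converges to a bijection, which sends $\mathbf a$ to the socle filtration of a generic module with $\mathbf a_M=\mathbf a$.
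\end{enumerate}
\end{thm}

Several classical cases of Theorems \ref{intro_tableau} and \ref{intro_cauchy} were known, by separate arguments. Type $A$ and the identity \eqref{cauchy} for $(D_l,l)$ are due to Macdonald \cite[Section VI.7]{Mac95}. For $(D_l,l)$, \eqref{bounded} is one of the bounded Littlewood identities of Rains and Warnaar \cite{RW}. Feigin, Hoshino, Noumi, Shibahara, and Shiraishi \cite{FHNSS} proved a tableau formula for $P_{n\omega_1}$ in type $D$, and also \eqref{cauchy} for $(D_l,1)$, which Lassalle had conjectured. To our knowledge the exceptional cases, the general two-parameter families in type $D$, and the uniform proof are new.

The weight $\psi^\circ$ was introduced by Okada \cite{Oka}. He conjectured a product formula for its sum over all reverse plane partitions of a $d$-complete poset, and he and Ishikawa \cite{Ish} proved several cases. See \cite{DKL} for a related conjecture on quiver varieties, with a report of a proof in Dynkin type by Nakajima, Okounkov, and Zhou. The minuscule case of Okada's formula drops out of Section \ref{sec_color}, and we claim no novelty for it. Our contribution is to identify the partial sums with Macdonald polynomials. On the side of modules, Dranowski, Elek, Kamnitzer, and Morton-Ferguson \cite{DEKM} used socle filtrations to index components of quiver Grassmannians by reverse plane partitions. Garver, Patrias, and Thomas \cite{GPT} gave a different bijection for minuscule posets, using Jordan forms. Our two counts borrow ideas from Baumann, Kamnitzer, and Tingley \cite{BKT} and from Nakajima \cite{Nak}.

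The proof of Theorem \ref{intro_tableau} runs as follows. We specialize $t=q^k$ and send one boundary value to infinity. The sum becomes a rational function, which we study by applying one simple reflection at a time. Its poles and its growth are just small enough to force orthogonality. This last step is modeled on the Baker--Akhiezer functions of Chalykh \cite{Cha}.

\subsection*{Outline}
Section \ref{sec_background} introduces the posets we sum over. Section \ref{sec_color} treats sums over a single color. We prove Theorems \ref{intro_tableau}, \ref{intro_cauchy}, and \ref{intro_burge} in Sections \ref{sec_tableau}, \ref{sec_cauchy}, and \ref{sec_burge}, respectively.

\section{Notation and background}\label{sec_background}

\noindent From now on $I$ is a simply-laced Dynkin diagram of finite type, possibly disconnected. It has root system $\Phi$, Weyl group $W$, and Weyl vector $\rho$, and $\ip\alpha\alpha=2$ for $\alpha\in\Phi$. We adjoin fractional powers of $q$ and $t$ when needed.

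\subsection{Macdonald polynomials}
For $\lambda$ dominant, $P_\lambda$ is $W$-invariant and equals $e^\lambda$ plus terms lower in dominance order. We use two facts from \cite{Mac00}.
\begin{enumerate}[label=(M\arabic*)]
\item For each integer $k\ge1$, the $P_\lambda$ are defined at $t=q^k$. There they are orthogonal, with nonzero norms, for the pairing which sends $(g,g')$ to the constant term of $g\,\overline{g'}\prod_{\alpha\in\Phi}(e^\alpha;q)_k$. Here $\overline{e^\nu}=e^{-\nu}$.
\item Let $\omega$ be dominant with $|\ip\omega\alpha|\le1$ for all $\alpha\in\Phi$, and let $\mathsf T_\pi e^\nu:=q^{\ip\pi\nu}e^\nu$. Then $D_\omega P_\lambda=E_\lambda P_\lambda$, where
\[
D_\omega:=\sum_{\pi\in W\omega}\ \prod_{\ip\alpha\pi=1}\frac{1-te^\alpha}{1-e^\alpha}\ \mathsf T_\pi,\qquad E_\lambda:=\sum_{\pi\in W\omega}q^{\ip\pi\lambda}t^{\ip{\pi+\omega}\rho}.
\]
\end{enumerate}
For $J\subseteq I$, we write $P^J_\lambda$ for the Macdonald polynomial of the subsystem $J$, normalized to be $e^\lambda$ times a polynomial in the $e^{-\alpha_i}$, $i\in J$, with constant term $1$.

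\begin{lem}\label{face}
Let $I$ be connected, let $\omega=\omega_j$ be minuscule, and let $J=I\setminus\{j\}$. Give $e^\nu$ the degree $\ip\nu\omega$.
\begin{enumerate}
\item If $\eta<\lambda$ are dominant, then $E_\eta\ne E_\lambda$.
\item The top-degree part of $P_\lambda$ is $P^J_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The value of $E_\lambda$ at $t=1$ determines $\sum_\pi\ip\pi\lambda^2$, which is a positive multiple of $\ip\lambda\lambda$. Since $\ip\eta\eta<\ip\lambda\lambda$, we get (i).

Expand the coefficients of $D_\omega$ in decreasing degree. The leading part $D^0$ is a linear combination of operators as in (M2) for $J$, one for each $W_J$-orbit in $W\omega$. Comparing leading terms gives $D^0P^J_\eta=E_\eta P^J_\eta$. The top-degree part of $P_\lambda$ is an eigenfunction of $D^0$ with eigenvalue $E_\lambda$. It is a combination of the $P^J_\eta$ with $\eta$ dominant for $J$ and $\lambda-\eta\in\sum_{i\in J}\N\alpha_i$. Such $\eta$ are dominant, so (ii) follows from (i).
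\end{proof}

\subsection{Heaps}
We use the word \emph{heap} in the following restricted sense.

\begin{defn}
Consider a finite set $H$ of \emph{free} and \emph{frozen} points, each with a color $c(p)\in I$ and a height $h(p)\in\mathbb Z$. The \emph{neighbors} of $i\in I$ are the free points whose color is adjacent to $i$ and the frozen points of color $i$. Each free point of color $i$ is \emph{linked} to each neighbor of $i$. Order $H$ by letting $p'$ cover $p$ when they are linked and $h(p')=h(p)+1$. We call $H$ a \emph{heap} if for every $i$:
\begin{enumerate}[label=(H\arabic*)]
\item the free points of color $i$ have distinct heights $h_1,\dots,h_\ell$ of the same parity, and the heights of the neighbors of $i$ form the multiset $\{h_1\pm1,\dots,h_\ell\pm1\}$;
\item the free points of color $i$ form a chain.
\end{enumerate}
A \emph{pattern} is an order-reversing map $\sigma:H\to\mathbb Z$. We define $\psi(\sigma)$ by \eqref{psi}, with only free points in the denominator, and set
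\[
\wt(\sigma):=\sum_{x\text{ free}}\sigma(x)\alpha_{c(x)}-\sum_{o\text{ frozen}}\sigma(o)\omega_{c(o)}.
\]
\end{defn}

Between consecutive free points of color $i$ there are exactly two neighbors of $i$. If their heights differ, then a saturated chain must pass through both. Hence among the free points of color $i$ and the neighbors of $i$, any two of different heights are comparable. A \emph{diamond} is a pair of free points of the same color whose heights differ by $2$.

We will often use the following \emph{cancellation rule}, which is immediate from \eqref{psi}. Let $x$ be a free point of color $i$. Let $Y$ be a set of points on which $\sigma$ is constant and which satisfies (H1) for $i$. Suppose that its free points of color $i$ and its neighbors of $i$ all lie on one side of $x$. Then the factors of $\psi(\sigma)$ which pair $x$ with $Y$ cancel.

We recall the standard properties of minuscule posets \cite{Pro,Ste,Gre}. The map $Y\mapsto\omega_m-\sum_{p\in Y}\alpha_{c(p)}$ is a bijection from the order ideals of $\sP_m$ to $W\omega_m$. An element of color $i$ can be added to (removed from) $Y$ exactly when this weight pairs with $\alpha_i$ to $1$ (to $-1$). Turning $\sP_m$ upside down gives $\sP_{m^*}$, and $\sum_{p\in\sP_m}\alpha_{c(p)}=\omega_m+\omega_{m^*}$. With $\hat0$ and $\hat1$ frozen of colors $m$ and $m^*$, the set $\sP_m\cup\{\hat0,\hat1\}$ is a heap. If two consecutive elements of the same color do not form a diamond, then the two neighbors between them have equal colors. Finally, the Weyl group of $I\setminus\{m\}$ acts transitively on $\Phi_m$.

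\subsection{Towers}
Our formula applies to heaps obtained by stacking minuscule posets.

\begin{defn}
A heap over a disconnected diagram is a \emph{tower} if its part over each component is a tower. A heap $H$ over a connected diagram is a \emph{tower} if it is empty, or if it has an order ideal $C\cup\{o\}$ such that for some minuscule node $j$:
\begin{enumerate}[label=(T\arabic*)]
\item $o$ is the lowest frozen point, and up to a shift of heights $C\cup\{o\}$ is $\sP_{j^*}\cup\{\hat0\}$, so that the maximum of $C$ has color $j$;
\item every free point of color $j$ lies in $C$;
\item the remaining points, omitting any frozen point of color $j$, form a tower $H'$ over $I\setminus\{j\}$.
\end{enumerate}
Values on the frozen points are \emph{admissible} if, over each component of $I$, they weakly decrease with height.
\end{defn}

By (H1), $j$ has exactly one neighbor outside $C\cup\{o\}$. Given admissible values there is a largest pattern $\sigma_{\max}$. It equals $\sigma(o)$ on $C$, and restricts to the largest pattern of $H'$. In it each free point has the largest value that the neighbors below it allow, so $\wt(\sigma_{\max})$ is dominant by (H1).

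\begin{eg}\label{eg_towers}
\begin{enumerate}
\item The heap $\sP_m\cup\{\hat0,\hat1\}$ is a tower. With frozen values $n$ and $0$, we have $\wt(\sigma_{\max})=n\omega_{m^*}$.
\item In type $A_l$, take frozen points of color $1$ at heights $0,2,\dots,2l$, and free points of color $i$ at heights $i,i+2,\dots,2l-i$. This is a tower, in which $C$ consists of the lowest free point of each color. Its patterns are the Gelfand--Tsetlin patterns.
\item In type $D_l$, let $j=l$. Let $H'$ be the heap from (i) of type $A_{l-1}$ on the nodes $1,\dots,l-1$ which is a chain, with colors either decreasing or increasing from bottom to top. Place the maximum of $C$ at height $-1$, and the point of $H'$ of color $l-2$ at height $0$. The highest point of $C$ of color $i$ has height $i-l$ for $i\le l-2$, and height $-3$ for $i=l-1$. It follows that $C\cup\{o\}$ is an order ideal and that (H1) and (H2) hold. So we get a tower with three frozen points. For frozen values $\mu_1\ge\mu_2\ge\mu_3$, the weight $\wt(\sigma_{\max})$ is $(\mu_1-\mu_2)\omega_l$ plus either $(\mu_2-\mu_3)\omega_1$ or $(\mu_2-\mu_3)\omega_{l-1}$.
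\end{enumerate}
\end{eg}

Let $v_1<\dots<v_r$ be the elements of $\sP_m$ of color $m$. We form a heap $H^K$ over $K=I\setminus\{m\}$ from $\sP_m\cup\{\hat1\}$ as follows. Replace each $v_a$ by one frozen point for each node adjacent to $m$, and drop $\hat1$ if $m^*=m$. Condition (H1) is inherited. So is (H2), because either $m$ is a leaf, or $I$ has type $A$ and all consecutive points of the same color form diamonds. Define the \emph{hooks}
\[
L_a:=\{p\in\sP_m: p\ge v_a,\ p\not\ge v_{a+1}\},
\]
omitting the second condition if $a=r$.

\begin{prop}\label{levi}
The heap $H^K$ is a tower, and $\sum_{p\in L_a}\alpha_{c(p)}=\gamma_a$. Given $\sigma(v_a)=\mu_a$ and $\sigma(\hat1)=0$, the largest pattern equals $\mu_a$ on $L_a$.
\end{prop}

\begin{proof}
If $\omega_m-\nu\in W\omega_m$ and $\ip\nu{\omega_m}=1$, then $\ip\nu\nu=2$. So the nonempty order ideals contained in $L_1$ correspond to the weights $\omega_m-\beta$ for $\beta\in\Phi_m$. These form one $W_K$-orbit, which is minuscule for each component of $K$. Hence $L_1\setminus\{v_1\}$ is a disjoint union of minuscule posets, one for each component, and the roots of $L_1$ sum to the highest root $\gamma_1$. The colors $j$ of the maxima of these posets are the nodes of $K$ with $\ip{\gamma_1}{\alpha_j}=1$. This gives (T1).

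The roots of $\sP_m\setminus L_1$ sum to $\omega_m+\omega_{m^*}-\gamma_1$, which is orthogonal to $\gamma_1$. Since $\gamma_1$ is dominant, every color occurring in $\sP_m\setminus L_1$ is orthogonal to $\gamma_1$. This gives (T2). Moreover, the order ideals containing $L_1$ correspond to the orbit of $\omega_m-\gamma_1$ under the Weyl group of the subdiagram orthogonal to $\gamma_1$. So if $r\ge2$, then $\sP_m\setminus L_1$ is the minuscule poset of the node $m$ in its component of that subdiagram. Now (T3) and the remaining claims follow by induction on $r$.
\end{proof}

\begin{eg}\label{eg_E6}
For $(E_7,7)$, the elements of $\sP_7$ have the following heights.
\[
\begin{array}{c|l@{\qquad\quad}c|l}
\text{color}&\text{heights}&\text{color}&\text{heights}\\\hline
1&6,12&5&3,7,9,11,15\\
2&5,9,13&6&2,8,10,16\\
3&5,7,11,13&7&1,9,17\\
4&4,6,8,10,12,14&&
\end{array}
\]
Freezing color $7$ at the values $\mu_1\ge\mu_2\ge\mu_3$ gives a tower of type $E_6$ with $24$ free points and $\wt(\sigma_{\max})=(\mu_1-\mu_2)\omega_1+(\mu_2-\mu_3)\omega_6$.
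\end{eg}

\section{Summing over one color}\label{sec_color}

\noindent In this section we realize a simple reflection as a transformation of sums over one color. Put
\[
\phi(v):=\frac{1-tv}{1-qv},\qquad S(v):=\frac{\phi(v/q)}{\phi(v)}=\frac{(1-qv)(1-tv/q)}{(1-v)(1-tv)},
\]
so that $S(1/v)=S(v/t)$. For a finite set $U$ of variables and $A\subseteq U$, let $\Sigma(A):=\prod_{u\in A,\,u'\in U\setminus A}S(u'/u)$. Our starting point is an identity of Ruijsenaars \cite[Appendix A]{Rui} (see also \cite{KN}):
\begin{equation}\label{ruijsenaars}
\sum_{|A|=d}\Sigma(A)=\sum_{|A|=|U|-d}\Sigma(A)\qquad\text{for all }d.
\end{equation}

\subsection{Bounded sums}
Fix a color $i$, and fix the values of a pattern at all points other than the free points $x_1>\dots>x_\ell$ of color $i$. Number the neighbors $y_1,\dots,y_{2\ell}$ of $i$ from the top, breaking ties so that $\sigma(y_1)\le\dots\le\sigma(y_{2\ell})$. The remaining values range over
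\[
\sigma(y_{2a-1})\le\sigma(x_a)\le\sigma(y_{2a})\qquad(1\le a\le\ell).
\]
Write $|\sigma|:=\sum_a\sigma(x_a)$ and $N:=\sum_y\sigma(y)$, so that $\ip{\wt\sigma}{\alpha_i}=2|\sigma|-N$. For any point $p$ put $X_p:=q^{\sigma(p)}t^{-h(p)/2}$, and abbreviate $X_a:=X_{x_a}$ and $Z_y:=t^{1/2}X_y$. For auxiliary variables $w_1,\dots,w_s$, define
\begin{gather*}
Y_+(w):=\prod_a\phi(w/X_a),\qquad Y_-(w):=\frac{\prod_y\phi(w/Z_y)}{\prod_a\phi(w/tX_a)},\\
G_\sigma(\xi):=\sum_{E\subseteq\{1,\dots,s\}}\xi^{|E|}\prod_{e\in E,\,e'\notin E}S(w_{e'}/w_e)\prod_{e\notin E}Y_+(w_e)\prod_{e\in E}Y_-(w_e).
\end{gather*}
The expression $G_\sigma$ is a rank-one $qq$-character in the sense of Nekrasov \cite{Nek}.

\begin{lem}\label{palindrome}
We have
\[
\sum_\sigma\psi(\sigma)\,\xi^{|\sigma|}G_\sigma(\xi)=\sum_\sigma\psi(\sigma)\,\xi^{N+s-|\sigma|}G_\sigma(1/\xi).
\]
In particular, for any heap and any frozen values, $\sum_\sigma\psi(\sigma)e^{\wt\sigma}$ is $W$-invariant.
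\end{lem}

\begin{proof}
First let $s=0$. Specialize $U$ to the union of the strings
\[
\{q^nt^{-h(x_a)/2}:\sigma(y_{2a-1})\le n<\sigma(y_{2a})\}\qquad(1\le a\le\ell).
\]
Different strings use different exponents $n$, so no $S(u'/u)$ has a pole. Since $S(1/q)=0$, we have $\Sigma(A)=0$ unless $A$ meets each string in an initial segment. Such sets are the sets $A_\sigma$ given by $n<\sigma(x_a)$.

We claim that $\Sigma(A_\sigma)$ is proportional to $\psi(\sigma)$. Raise $\sigma(x_a)$ by one, and let $u$ be the old value of $X_a$. By \eqref{psi}, a neighbor $y$ above $x_a$ multiplies $\psi$ by $\phi(u/Z_y)$, and a neighbor below multiplies it by $(q/t)\phi(u/Z_y)$. A point $x_b$ above divides $\psi$ by $\phi(u/X_b)\phi(u/tX_b)$, and a point $x_b$ below divides it by $(q/t)^2$ times this. So $\psi$ is multiplied by
\begin{equation}\label{ratio}
\frac qt\cdot\frac{\prod_y\phi(u/Z_y)}{\prod_{b\ne a}\phi(u/X_b)\,\phi(u/tX_b)}.
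\end{equation}
On the other hand, $\Sigma$ is multiplied by $\prod_{u'\notin A_\sigma,\,u'\ne u}S(u'/u)\big/\prod_{u'\in A_\sigma}S(u/u')$. Along the $b$th string, products telescope:
\begin{equation}\label{telescope}
\prod_{u'\in A_\sigma}S(w/u')=\frac{\phi(w/X_b)}{\phi(w/Z_{y_{2b-1}})},\qquad\prod_{u'\notin A_\sigma}S(u'/w)=\frac{\phi(w/Z_{y_{2b}})}{\phi(w/tX_b)}.
\end{equation}
Apply this with $w=u$, replacing $X_a$ by $qu$ in the second product when $b=a$. Since $\phi(1)\phi(1/qt)=t/q$, we obtain \eqref{ratio} again. This proves the claim, and \eqref{ruijsenaars} gives the case $s=0$.

In general, adjoin $w_1,\dots,w_s$ to $U$. By \eqref{telescope}, the sum of $\xi^{|E|}\Sigma(A_\sigma\cup\{w_e:e\in E\})$ over all $E$ is $\Sigma(A_\sigma)G_\sigma(\xi)$ times a factor independent of $\sigma$ and $\xi$. Apply \eqref{ruijsenaars} again.
\end{proof}

\subsection{Unbounded sums}
Let $\cF$ be an order filter of $\sP_m$. We consider order-reversing maps $\sigma$ on $\cF\cup\{\hat1\}$ with $\sigma(\hat1)=0$, weighted by the product \eqref{psi} over these points. Let $i$ be the color of a minimal element of $\cF$, and fix the values on the other colors. Then $\cF\cup\{\hat1\}$ contains $x_1,\dots,x_\ell$ and $y_1,\dots,y_{2\ell-1}$ for some $\ell$, and $\sigma(x_\ell)$ is unbounded. We write $\sigma'$ for a map on $\cF':=\cF\setminus\{x_\ell\}$ with the same values on the other colors. We form $N$ and $Y_\pm$ from the points that are present.

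Let $\cA$ be the graded ring of polynomials in the $X_a^{-1}$ and the $Z_y^{-1}$ which are symmetric in each of the two sets. Let $\cA'$ be the same ring without $X_\ell$. Let $\cO$ be the ring of rational functions of $\xi$ which are regular at $0$ and $\infty$.

\begin{prop}\label{reflection}
For $g=1$ and $g'=1$ we have
\begin{equation}\label{reflection_eq}
\sum_\sigma\psi(\sigma)\,g\,\xi^{|\sigma|}=F(\xi)\sum_{\sigma'}\psi(\sigma')\,g'\,\xi^{N-|\sigma'|}.
\end{equation}
If $t=q^k$ with $k\ge2$, then for every $g\in\cA$ there is $g'\in\cA'\otimes\cO$, independent of the fixed values, such that \eqref{reflection_eq} holds.
\end{prop}

\begin{proof}
Take $q,t\in(0,1)$ generic. Add a neighbor $y_{2\ell}$ just below $x_\ell$, with value $n$. In Lemma \ref{palindrome}, compare coefficients of a fixed power of $\xi$ and let $n\to\infty$. Note that $\phi(\infty)=t/q$.

On the left, $\sigma$ stays bounded. The factors of $\psi$ involving $y_{2\ell}$ tend to a constant $c\ne0$, and $Y_-$ acquires the factor $t/q$. On the right, $u:=n-\sigma(x_\ell)$ stays bounded. The pair $(y_{2\ell},x_\ell)$ contributes $f(u;0)$. The other factors involving $y_{2\ell}$ or $x_\ell$ tend to the same constant $c$, because for $a<\ell$ the limiting factors pairing $x_\ell$ with $x_a,y_{2a-1},y_{2a}$ cancel. This time $Y_+$ acquires the factor $t/q$. Since $\sum_uf(u;0)\xi^u=F(\xi)$, we get
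\begin{equation}\label{limit}
\sum_\sigma\psi(\sigma)\,\xi^{|\sigma|}\,G_\sigma(\eta)=F(\xi)\sum_{\sigma'}\psi(\sigma')\,\xi^{N-|\sigma'|}\,\eta^sG_{\sigma'}(1/\eta),\qquad\eta:=t\xi/q.
\end{equation}
Coefficientwise this is an identity of rational functions, and every term is regular at $t=q^k$. The case $s=0$ is the first claim.

Now let $t=q^k$ with $k\ge2$, let $g$ be homogeneous of degree $d$, and take $s=d$. Let $L$ be the space of pairs $(\gamma,\gamma')\in\cA_d[\eta]\times\cA'_d[\eta]$, of degree at most $s$ in $\eta$, which satisfy \eqref{reflection_eq} for all choices of the fixed values. Multiply \eqref{limit} by the homogeneous polynomial $\Theta:=\prod_{e\ne e'}(w_e-w_{e'})(w_e-tw_{e'})$ and expand in powers of the $w_e$. Each coefficient, multiplied by a symmetric polynomial in the $Z_y^{-1}$ of complementary degree, gives an element of $L$.

We claim that the maps $L\to\cA_d$ taking the coefficients of $\eta^0$ and of $\eta^s$ in $\gamma$ are both surjective. These coefficients of $\Theta G_\sigma(\eta)$ are $\Theta\prod_eY_+(w_e)$ and $\Theta\prod_eY_-(w_e)$. Multiplication by $\Theta$ is injective, so it does not change the span of the coefficients of each degree. In terms of power sums,
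\begin{align*}
\log Y_+(w)&=\sum_{n\ge1}\frac{q^n-t^n}n\,p_n(X^{-1})\,w^n,\\
\log Y_-(w)&=\sum_{n\ge1}\frac{q^n-t^n}n\big(p_n(Z^{-1})-t^{-n}p_n(X^{-1})\big)w^n.
\end{align*}
As $t^n\ne q^n$, the coefficients of either series $Y_\pm$ generate $\cA$ over the symmetric polynomials in the $Z_y^{-1}$. Every product of at most $s$ of them is a coefficient of $\prod_eY_\pm(w_e)$. This proves the claim.

Choose $\dim\cA_d$ generic elements $(\gamma_c,\gamma'_c)$ of $L$. Then the constant coefficients of the $\gamma_c$ form a basis of $\cA_d$, and so do their coefficients of $\eta^s$. Hence $g=\sum_cr_c(\eta)\gamma_c$, where each $r_c$ is rational, regular at $0$, and $O(\eta^{-s})$ at $\infty$. Take $g':=\sum_cr_c\gamma'_c$.
\end{proof}

An \emph{insertion} is a polynomial $g$ in the $X_p^{-1}$, $p\in\cF$, which is symmetric in the variables of each color. For variables $\xi_i$, write $\xi^\nu:=\prod_i\xi_i^{\nu_i}$ when $\nu=\sum_i\nu_i\alpha_i$, and put
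\[
\mathcal Z_\cF[g]:=\sum_\sigma\psi(\sigma)\,g\,\xi^{\sum_{p\in\cF}\sigma(p)\alpha_{c(p)}}.
\]

\begin{cor}\label{cone}
We have $\mathcal Z_{\sP_m}[1]=\prod_{\beta\in\Phi_m}F(\xi^\beta)$. If $t=q^k$ with $k\ge2$, then for every insertion $g$, the series $\mathcal Z_{\sP_m}[g]$ is a finite sum of products
\[
\prod_{\beta\in\Phi_m}\frac{r_\beta(\xi^\beta)}{(\xi^\beta;q)_k},\qquad r_\beta\in\cO.
\]
\end{cor}

\begin{proof}
Note that $F(\xi)=1/(\xi;q)_k$ when $t=q^k$. We prove both claims for every filter $\cF$, by induction on $|\cF|$. In place of $\Phi_m$ we use the set $\Phi(\cF)$ of positive roots which pair to $-1$ with $\omega_{m^*}-\sum_{p\in\cF}\alpha_{c(p)}$. Thus $\Phi(\varnothing)=\varnothing$, $\Phi(\sP_m)=\Phi_m$, and $\Phi(\cF)=\{\alpha_i\}\sqcup s_i\Phi(\cF')$.

Sum \eqref{reflection_eq} over the values on the other colors. Replacing $|\sigma'|$ by $N-|\sigma'|$ applies $s_i$ to the exponent of $\xi$. Hence $\mathcal Z_\cF[g]$ is a finite sum of terms $F(\xi_i)r(\xi_i)\cdot s_i\mathcal Z_{\cF'}[g']$, with $r\in\cO$ and $g'$ an insertion. For $g=1$ there is a single term, with $r=g'=1$. Here $s_i$ acts as an automorphism of the ring of power series in the $\xi_{i'}$, $i'\ne i$, whose coefficients are Laurent polynomials in $\xi_i$. This ring contains $\mathcal Z_{\cF'}[g']$, and it contains all power series in $\xi^\beta$ for $\beta\in\Phi(\cF')$. The induction step follows.
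\end{proof}

\section{The tableau formula}\label{sec_tableau}

\noindent By Examples \ref{eg_towers} and \ref{eg_E6} and the symmetries of the Dynkin diagrams, the following result implies Theorem \ref{intro_tableau}.

\begin{thm}\label{tower}
Let $H$ be a tower with admissible frozen values, and let $\lambda:=\wt(\sigma_{\max})$. Then
\[
P_\lambda=\sum_\sigma\frac{\psi(\sigma)}{\psi(\sigma_{\max})}\,e^{\wt\sigma},
\]
summed over all patterns with the given frozen values.
\end{thm}

We use induction on $|I|$, and may assume that $I$ is connected and $H$ is nonempty. Take $C$, $o$, $j$, and $H'$ as in (T1)--(T3), and set $J:=I\setminus\{j\}$ and $\omega:=\omega_j$. We fix all frozen values except $n:=\sigma(o)$, and denote the sum in the theorem by $T_n$. Then $\lambda=n\omega+\lambda_0$, with $\lambda_0$ independent of $n$. The \emph{depth} of $e^{\lambda_0-\nu}$ is $\ip\nu\omega$.

\subsection{A series independent of $n$}
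Call the points of $C\cup\{o\}$ \emph{lower}, and all other points \emph{upper}. A factor of $\psi$, a cover, or a diamond is \emph{mixed} if it involves one point of each kind. The lower point then lies below the upper one.

Describe a pattern by the order-preserving map $\tau:=n-\sigma:C\to\N$ and by its restriction $\sigma'$ to $H'$. Every mixed factor of $\psi(\sigma)/\psi(\sigma_{\max})$ has the form
\begin{equation}\label{mixed}
\left(\frac{f(n+a;d)}{f(n+a_0;d)}\right)^{\pm1}=\left(\frac{(t^{d+1}q^{a_0}z;q)_{a-a_0}}{(t^dq^{a_0+1}z;q)_{a-a_0}}\right)^{\pm1},\qquad z:=q^n,
\end{equation}
with $a$ and $a_0$ independent of $n$. The other factors do not depend on $n$. Now regard $z$ as an indeterminate, and define
\[
V(z):=\sum_{\tau,\sigma'}\frac{\psi(\sigma)}{\psi(\sigma_{\max})}\,e^{\wt\sigma-n\omega}.
\]
The sum is over all order-preserving $\tau:C\to\N$ and all patterns $\sigma'$ of $H'$, with no condition relating them. It is $e^{\lambda_0}$ times a power series in the $\xi_i:=e^{-\alpha_i}$, whose coefficients are rational in $z$. Its part of depth $d$ is a finite sum, since the maximum of $C$ has color $j$ and so $\tau\le d$.

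\begin{lem}\label{series}
\begin{enumerate}
\item For generic $t$ and every admissible $n$, we have $e^{n\omega}V(q^n)=T_n$.
\item The part of $V$ of each depth is $W_J$-invariant, and its part of depth $0$ is $e^{-n\omega}P^J_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $n$ is admissible, $n+a_0\ge0$ in \eqref{mixed}. So the quotient in parentheses is regular at $z=q^n$. It vanishes there only if $d=0$ and $n+a<0$, and then to first order. Call a mixed pair $p<p'$ \emph{violated} if $\sigma(p)<\sigma(p')$. The order of vanishing of a term of $V$ is then the number of violated covers minus the number of violated diamonds. If no cover is violated, then $\sigma$ is a pattern. We must show that otherwise the order is positive.

There is at most one mixed diamond $x_i<x_i'$ of each color $i$. Let $B$ be the set of colors whose mixed diamond is violated, and assume $B\ne\varnothing$, since otherwise we are done. Let $i\in B$, and let $y$ be one of the two neighbors between $x_i$ and $x'_i$. If $y$ is lower, then $\sigma(y)\le\sigma(x_i)<\sigma(x_i')$, so the cover $y<x'_i$ is violated. If $y$ is upper, then similarly $x_i<y$ is violated. Thus each $i\in B$ yields two violated covers. A cover obtained from both $i$ and $i'$ must be $x_i<x'_{i'}$ or $x_{i'}<x'_i$, with $i$ and $i'$ adjacent. These cannot both be covers, since $h(x'_i)-h(x_i)=h(x'_{i'})-h(x_{i'})=2$. As $I$ is a tree, we have found at least $2|B|-(|B|-1)>|B|$ violated covers.

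(ii) The invariance holds at $z=q^n$ for all large $n$, by (i) and Lemma \ref{palindrome}, and so it holds identically. In depth $0$ we have $\tau=0$. The set $C\cup\{o\}$ satisfies (H1) for every color in $J$. So by the cancellation rule, the mixed factors of $\psi(\sigma)$ do not depend on $\sigma'$. What remains is the sum for the tower $H'$, and the induction hypothesis applies.
\end{proof}

\subsection{Poles at $t=q^k$}
In this subsection $t=q^k$ with $k\ge2$. Then
\begin{equation}\label{fpoly}
f(a;d)=\frac{(q^{a+kd+1};q)_{k-1}}{(q^{kd+1};q)_{k-1}}
\end{equation}
is a polynomial of degree $k-1$ in $q^a$, with nonzero constant term.

\begin{lem}\label{poles}
\begin{enumerate}
\item The series
\[
\mathcal N:=V\prod_{\beta\in\Phi_j}\prod_{|u|<k}(1-q^ue^{-\beta})
\]
has no terms of depth greater than $(k-1)|\Phi_j|$. Hence it is a Laurent polynomial, with coefficients rational in $z$.
\item For $|u|<k$, the rational function $V+z^{-u}s_jV$ has no pole along $e^{\alpha_j}=q^u$.
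\end{enumerate}
\end{lem}

\begin{proof}
Turn $C\cup\{o\}$ upside down. It becomes $\sP_j\cup\{\hat1\}$, and $\tau$ becomes an order-reversing map as in Section \ref{sec_color}. The factors of $\psi$ between lower points become $\psi(\tau)$. In the first three steps, the notation of Section \ref{sec_color} refers to this upside-down poset.

\emph{Step 1: the sum over color $j$.} Write $\xi:=\xi_j$, and fix all values except those on the points $x_1,\dots,x_\ell$ of color $j$. The corresponding part of $V$ is $e^\nu\mathcal S(\xi)$, where $\mathcal S(\xi)=\sum_dc_d\xi^d$ and $d=\sum_a\tau(x_a)$. By (T2), the only mixed factors which vary are those pairing the $x_a$ with the unique upper neighbor of $j$. By \eqref{fpoly}, their product is proportional to $\prod_a\varrho(z/X_a)$ for a polynomial $\varrho$ of degree $k-1$. So $\mathcal S$ is a rational function of $\xi$, by Proposition \ref{reflection}.

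For large $d$, the coefficient $c_d$ is a sum over a fixed finite set of values of $\tau(x_1),\dots,\tau(x_{\ell-1})$. By \eqref{fpoly}, each summand is a rational function of $X:=q^d$. It is $O(X^{1-k})$ at $X=0$. It is $O(X^{k-1})$ at $X=\infty$, since $x_\ell$ is paired with $2\ell-1$ lower neighbors in the numerator and occurs in $2(\ell-1)$ factors of the denominator. So $c_d=R(q^d)$ for a rational function $R$ with these bounds.

Since $\mathcal S$ is rational, the $c_d$ eventually satisfy a linear recurrence with constant coefficients. This gives a nontrivial linear relation among $R(X),R(qX),R(q^2X),\dots$. A nonzero pole of $R$ which is extreme in its $q$-orbit could not cancel in such a relation. Therefore $R=\sum_{|u|<k}R_uX^u$, and
\begin{equation}\label{partial}
\mathcal S(\xi)=(\text{a polynomial in }\xi)+\sum_{|u|<k}\frac{R_u}{1-q^u\xi}.
\end{equation}

\emph{Step 2: proof of (i).} Expand $V=\sum_{v\ge0}z^vV_v$. The mixed factor for a lower point $p$ and a given upper point is a power series in $z/X_p$, which depends on $p$ only through its color. So for fixed $\sigma'$, the coefficient of $z^v$ in the product of all mixed factors is an insertion. By Corollary \ref{cone}, $V_v$ is a finite sum of terms
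\begin{equation}\label{terms}
e^{\nu}\prod_{\beta\in\Phi_j}\frac{r_\beta(e^{-\beta})}{(e^{-\beta};q)_k},\qquad r_\beta\in\cO,
\end{equation}
where $e^\nu$ has depth $0$. Thus $V_v$ is a rational function, and its poles lie on hypersurfaces $e^{-\beta}=\text{constant}$ with $\beta\in\Phi_j$. It is $W_J$-invariant by Lemma \ref{series}(ii).

Expand $V_v$ in the $\xi_i$, $i\in J$, with coefficients rational in $\xi$. The denominators with $\beta\ne\alpha_j$ are units in this expansion. By \eqref{partial}, every coefficient has at most simple poles, all at the points $\xi=q^{-u}$ with $|u|<k$. So the same is true of the poles of $V_v$ with $\beta=\alpha_j$. Since $W_J$ is transitive on $\Phi_j$, the coefficient of $z^v$ in $\mathcal N$ has no poles, and is a Laurent polynomial.

Finally, multiply every $e^{-\beta}$, $\beta\in\Phi_j$, by a variable $\zeta$ recording depth. Then \eqref{terms} is $O(\zeta^{-k|\Phi_j|})$ as $\zeta\to\infty$. So the depth of this Laurent polynomial is at most $(2k-1)|\Phi_j|-k|\Phi_j|$.

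\emph{Step 3: proof of (ii).} Return to Step 1 and put $N_0:=\ip\nu{\alpha_j}$. Let $z=q^n$, and suppose that $d$ and $n-d$ are large. Then all terms of $c_d$ come from patterns. By Lemma \ref{palindrome} with $s=0$, we have $c_d=c_{n+N_0-d}$. Hence
\[
R_{-u}=z^uq^{uN_0}R_u
\]
for all large $n$, and so identically in $z$. Now $s_j(e^\nu\mathcal S(\xi))=e^\nu\xi^{N_0}\mathcal S(1/\xi)$. By \eqref{partial}, the polar part of $\xi^{N_0}\mathcal S(1/\xi)$ at $\xi=q^{-u}$ is
\[
-\frac{q^{-uN_0}R_{-u}}{1-q^u\xi}=-\frac{z^uR_u}{1-q^u\xi}.
\]
So in the expansion of $V+z^{-u}s_jV$ in the $\xi_i$, $i\in J$, every coefficient is regular at $\xi=q^{-u}$. The denominators involving roots other than $\pm\alpha_j$ are again units, and (ii) follows.
\end{proof}

\subsection{Orthogonality}

\begin{proof}[Proof of Theorem \ref{tower}]
Fix $k\ge2$ and $t=q^k$. Let $n$ be large, so that $\mathcal N$ is regular at $z=q^n$. Put $\mathcal V:=e^{n\omega}V(q^n)$ and
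\[
Q:=\sum_{w\in W/W_J}w\mathcal V.
\]

We claim that $Q$ is a Laurent polynomial. Its only possible poles are simple, along $e^\beta=q^u$ with $\beta\in\Phi$ and $|u|<k$. The terms which can have such a pole are those with $\ip\beta{w\omega}=\pm1$, and they come in pairs $\{wW_J,s_\beta wW_J\}$ with $\ip\beta{w\omega}=1$. By transitivity we may assume $w\alpha_j=\beta$. The pair then contributes $w(\mathcal V+s_j\mathcal V)$. On $e^{\alpha_j}=q^u$ we have $s_je^{n\omega}=z^{-u}e^{n\omega}$, so the pole cancels by Lemma \ref{poles}(ii).

Next, consider the $W$-alternating polynomial
\[
\delta:=e^{(2k-1)\rho}\prod_{\alpha>0}\prod_{|u|<k}(1-q^ue^{-\alpha}).
\]
Up to a nonzero scalar, $\prod_{\alpha\in\Phi}(e^\alpha;q)_k$ is $\delta$ times the Weyl denominator. So the pairing in (M1) of $Q$ with the Weyl character $\chi_\nu$ is a multiple of the coefficient of $e^{\nu+\rho}$ in
\begin{equation}\label{Qdelta}
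Q\delta=\sum_{w\in W/W_J}\operatorname{sgn}(w)\,w(\mathcal V\delta).
\end{equation}
By Lemma \ref{poles}(i), $\mathcal V\delta$ is a Laurent polynomial with exponents in $n\omega$ plus a fixed finite set. For $w\notin W_J$ the weight $w\omega$ is not dominant, so for large $n$ that term of \eqref{Qdelta} has no dominant exponents. Use the degree from Lemma \ref{face}. Since $2\ip\rho\omega=|\Phi_j|$, every term of $\mathcal V\delta$ has degree at least
\[
\ip\lambda\omega+(2k-1)\ip\rho\omega-(k-1)|\Phi_j|=\ip{\lambda+\rho}\omega.
\]
Therefore $Q$ is orthogonal to every $\chi_\nu$ with $\ip\nu\omega<\ip\lambda\omega$. By triangularity, it is orthogonal to every $P_\nu$ with $\ip\nu\omega<\ip\lambda\omega$.

For $w\notin W_J$ we have $\ip{w\omega}\omega\le\ip\omega\omega-1$. So by \eqref{Qdelta}, $Q$ and $\mathcal V$ agree in all degrees above $\ip\lambda\omega-n+O(1)$. In particular, by Lemma \ref{series}(ii), the top-degree part of $Q$ is $P^J_\lambda$. It follows that $Q$ is a combination of the $P_\nu$ with $\ip\nu\omega=\ip\lambda\omega$. Comparing top-degree parts and using Lemma \ref{face}(ii), we get $Q=P_\lambda$.

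Now let $t$ and $z$ be indeterminates. Expand $D_\omega$ in the $\xi_i$, and consider
\[
q^{-\ip\omega\lambda}\,e^{-n\omega}\,(D_\omega-E_\lambda)\,e^{n\omega}V(z),
\]
with $q^n$ replaced by $z$ throughout. Each coefficient of this series is a rational function of $q$, $t$, and $z$. By the previous paragraph and (M2), it vanishes at $t=q^k$ and $z=q^n$, for every $k\ge2$ and all sufficiently large $n$. So it vanishes identically. By Lemma \ref{series}(i), we get $D_\omega T_n=E_\lambda T_n$ for every admissible $n$. Finally, $T_n$ is $W$-invariant by Lemma \ref{palindrome}, and equals $e^\lambda$ plus lower terms. So $T_n=P_\lambda$ by Lemma \ref{face}(i).
\end{proof}

\section{The Cauchy identity}\label{sec_cauchy}

\noindent For a reverse plane partition $\sigma$ of $\sP_m$, put $\mathbf d(\sigma):=\sum_p\sigma(p)\alpha_{c(p)}$. Following \cite{KT}, we call $(\sigma(v_1),\dots,\sigma(v_r))$ its \emph{central partition}.

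\begin{prop}\label{central}
The sum of $\psi^\circ(\sigma)e^{\mathbf d(\sigma)}$ over all $\sigma$ with central partition $\mu$ is $b_\mu P^K_{\gamma(\mu)}$.
\end{prop}

\begin{proof}
On these $\sigma$, the weight $\psi^\circ$ is proportional to the weight $\psi$ of the heap $H^K$. By Proposition \ref{levi} and Theorem \ref{tower}, the sum is $\psi^\circ(\sigma_\mu)P^K_{\gamma(\mu)}$, where $\sigma_\mu$ equals $\mu_a$ on $L_a$. It remains to compute $\psi^\circ(\sigma_\mu)$.

Pairs within one hook contribute $1$. Let $x\in L_{a'}$ and $a<a'$. If $c(x)\ne m$, then $L_a$ satisfies (H1) for $c(x)$, so the factors pairing $x$ with $L_a$ cancel. If $x=v_{a'}$, then the relevant points of $L_a$ are $v_a$ and two neighbors of $m$, at heights $h(v_a)+1$ and $h(v_{a+1})-1$. Together they contribute
\[
f(\mu_a-\mu_{a'};\kappa(a'-a-1))\big/f(\mu_a-\mu_{a'};\kappa(a'-a)).
\]
Finally, by duality there are $r$ points of color $m^*$. Each root $\gamma_a$ contains $\alpha_{m^*}$ at most once, so each hook contains exactly one of them. Pairing the one in $L_a$ with $\hat1$ gives $f(\mu_a;\kappa(r-a))$. The product of all these factors is $b_\mu$.
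\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_cauchy}]
Sum Proposition \ref{central} over all $\mu$ and apply Corollary \ref{cone}. This gives \eqref{cauchy}. If we adjoin $\hat0$ with value $n$, then
\[
\psi(\sigma)=\psi^\circ(\sigma)\prod_af(n-\mu_a;\kappa(a-1)),\qquad\psi(\sigma_{\max})=\prod_af(n;\kappa(a-1)).
\]
So \eqref{bounded} follows from Theorem \ref{intro_tableau}(i) and Proposition \ref{central}.
\end{proof}

\section{The $q$-Burge correspondence for a minuscule node}\label{sec_burge}

\noindent In this section $1/q$ is a prime power and $\Bbbk:=\mathbb F_{1/q}$. At $t=0$ we have $f(n;0)=1/(q;q)_n$, and $f(n;d)=1$ for $d\ge1$. Therefore
\begin{equation}\label{psi0}
\psi^\circ(\sigma)|_{t=0}=\prod_{\text{diamonds }p<p'}(q;q)_{\sigma_{pp'}}\Big/\prod_{\text{covers }p<p'\text{ in }\sP_m\cup\{\hat1\}}(q;q)_{\sigma_{pp'}}.
\end{equation}

\subsection{Socle filtrations}
Let $\mathcal I$ be the injective hull of the simple $\Pi$-module $S_m$. It is graded with its socle in degree $1$, and arrows lower degree by $1$. For $k\ge2$, injectivity gives
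\[
\mathcal I_{i,k}=\ker\Big(\bigoplus_{i'\text{ adjacent to }i}\mathcal I_{i',k-1}\to\mathcal I_{i,k-2}\Big).
\]
By (H1) and induction on $k$, we recover the following well-known description (cf.\ \cite{DEKM}). The space $\mathcal I_{i,k}$ is a line if $\sP_m$ has an element of color $i$ and height $k$, and is zero otherwise. The map along each cover is nonzero. Hence the graded submodules of $\mathcal I^{\oplus n}$ are the families of subspaces $U_p\subseteq\Bbbk^n$, $p\in\sP_m$, with $U_p\supseteq U_{p'}$ for $p<p'$.

For $M\in\cC$ and $p\in\sP_m$, let $\sigma_M(p)$ be the dimension of the $h(p)$th socle layer of $M$ at the node $c(p)$. The associated graded module of $M$ embeds in some $\mathcal I^{\oplus n}$. So $\sigma_M$ is a reverse plane partition, and $M$ has dimension vector $\mathbf d(\sigma_M)$.

\begin{proof}[Proof of Theorem \ref{intro_burge}(ii)]
Fix a vector space $V=\bigoplus_pV_p$ with $\dim V_p=\sigma(p)$, graded by color and height. Let $E_s$ be the space of collections of maps along the arrows of the double quiver which raise height by $s$. Let $G_s$ be the space of color-preserving maps which raise height by $s$. Put $e_s:=\dim E_{\pm s}$ and $g_s:=\dim G_{\pm s}$. By parity $e_0=g_1=0$, so
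\[
\tfrac12\ip{\mathbf d}{\mathbf d}=g_0+2\sum_{s\ge1}g_s-\sum_{s\ge1}e_s.
\]

A module structure on $V$ whose socle filtration is the filtration by height is a sum $x=x_1+x_2+\cdots$ with $x_s\in E_{-s}$. Here $x_1$ lies in the variety $\mathcal X$ of graded module structures with socle in height $1$. For $s\ge2$, the component of the preprojective relation in $G_{-s-1}$ prescribes $\partial_s(x_s)$ in terms of $x_2,\dots,x_{s-1}$, where $\partial_s:E_{-s}\to G_{-s-1}$ is the differential of the relation at $x_1$.

Under the trace pairing, the cokernel of $\partial_s$ is dual to the space of endomorphisms of the module $(V,x_1)$ which raise height by $s+1$. The image of such an endomorphism meets the socle trivially, so it is zero. Thus $\partial_s$ is surjective for all $s\ge1$. In particular, $\mathcal X$ is smooth of pure dimension $e_1-g_2$. Also, each point of $\mathcal X$ extends to $x$ in $q^{-\sum_{s\ge2}(e_s-g_{s+1})}$ ways. Dividing by the order of the group preserving the filtration, we find that the total mass is
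\begin{equation}\label{mass}
q^{e_1-g_2-g_0}\,|\mathcal X(\Bbbk)|\Big/\prod_p|\GL(V_p)|.
\end{equation}

Let $n:=\sigma(v_1)$. A graded module with a chosen basis of its socle embeds uniquely in $\mathcal I^{\oplus n}$. So $|\mathcal X(\Bbbk)|/\prod_p|\GL(V_p)|$ equals the number of families $(U_p)$ with $\dim U_p=\sigma(p)$, divided by $|\GL_n|$. The points of one color $i$ form a chain $Q_i$, and the points of two adjacent colors form a chain $Q_{ii'}$. Let $\operatorname{Fl}(Q)$ be the number of flags in $\Bbbk^n$ with the dimensions that $\sigma$ prescribes on the chain $Q$. We can choose the subspaces one color at a time, moving away from $m$ in the tree $I$. So the number of families is
\[
\prod_{\text{edges }ii'}\operatorname{Fl}(Q_{ii'})\Big/\prod_{i}\operatorname{Fl}(Q_i)^{\deg i-1}.
\]

Up to a power of $q$, $\operatorname{Fl}(Q)$ is $(q;q)_n/\prod(q;q)_{\text{gap}}$. The product is over the gaps between consecutive values of $\sigma$ on $Q$, including the two end gaps to $n$ and to $0$. The factors $(q;q)_n$ cancel against $|\GL_n|$. The gaps of $Q_{ii'}$ between points of different colors are exactly the covers, and each has exponent $-1$. The total exponent of a gap of $Q_i$ is one less than the number of colors of free neighbors of $i$ in that gap. This exponent is $1$ for a diamond, $-1$ for the gaps containing $\hat1$ and $\hat0$, and $0$ otherwise. The gap containing $\hat0$ has size $0$.

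So \eqref{mass} is \eqref{psi0} times $q^c$, for an integer $c$ independent of $\Bbbk$. Since $\dim\mathcal X=e_1-g_2$, the Lang--Weil estimate \cite{LW} forces $c=0$.
\end{proof}

\subsection{Harder--Narasimhan filtrations}
Fix a linear function $\vartheta$ which is positive on the simple roots and injective on $\Phi_m$. Give a nonzero module $M$ with dimension vector $\mathbf d$ the slope $\vartheta(\mathbf d)/\dim M_m\in(0,\infty]$. Then $\cC$ consists of the modules whose Harder--Narasimhan factors all have finite slope. We use the formula of Crawley-Boevey \cite[Lemma 1]{CB}:
\begin{equation}\label{CB}
\dim\Ext^1(Y,X)=\dim\Hom(X,Y)+\dim\Hom(Y,X)-\ip{\mathbf d_X}{\mathbf d_Y}.
\end{equation}

\begin{lem}
For each $\beta\in\Phi_m$ there is a unique stable module $B_\beta$ with dimension vector $\beta$, and $\operatorname{End}B_\beta=\Bbbk$. The semistable modules of finite slope are the $B_\beta^{\oplus a}$.
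\end{lem}

\begin{proof}
Let $B_\beta\subseteq\mathcal I$ be the graded submodule given by the order ideal of weight $\omega_m-\beta$. Each of its nonzero submodules has dimension $1$ at $m$, so it is stable.

Conversely, let $B$ be stable of finite slope. Then $\operatorname{End}B$ is a field extension of $\Bbbk$, of degree $d$ say, and $\mathbf d_B=d\beta$ for an integral vector $\beta$. By \eqref{CB}, we have $0\le\dim\Ext^1(B,B)=2d-d^2\ip\beta\beta$. Hence $d=1$, $\beta\in\Phi_m$, and $\Ext^1(B,B)=0$. By \eqref{CB} again there is a nonzero map between $B$ and $B_\beta$, and by stability it is an isomorphism. The last claim follows since the $B_\beta$ have distinct slopes and no self-extensions.
\end{proof}

For $M\in\cC$, we define $\mathbf a_M(\beta)$ to be the multiplicity of $B_\beta$ in the Harder--Narasimhan filtration of $M$.

\begin{proof}[Proof of Theorem \ref{intro_burge}(i) and (iii)]
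The mass of $B_\beta^{\oplus a}$ is $q^{-a^2}/|\GL_a|=1/(q;q)_a$. Suppose that all slopes of $X$ exceed all slopes of $Y$, so that $\Hom(X,Y)=0$. An extension $0\to X\to M\to Y\to0$ then determines its submodule uniquely. By Riedtmann's formula and \eqref{CB}, the sum of $1/|\Aut M|$ over all such $M$ is
\[
\frac{|\Ext^1(Y,X)|}{|\Hom(Y,X)|\,|\Aut X|\,|\Aut Y|}=\frac{q^{\ip{\mathbf d_X}{\mathbf d_Y}}}{|\Aut X|\,|\Aut Y|}.
\]
So mass is multiplicative along the filtration, which proves (i).

By (i) and the $q$-binomial theorem, the sum of $e^{\mathbf d}$ times the mass, over all of $\cC$, is the left side of \eqref{cauchy} at $t=0$. By (ii) and Proposition \ref{central}, it is also the right side. The two conditional distributions come from one joint measure with these marginals, so they form a probabilistic bijection in the sense of \cite[Section 6.1]{KT}.

In type $A$, orient the path toward $m$. Then $\cC$ consists of the modules whose maps along this orientation are injective. The $B_\beta$ restrict to the indecomposable representations of the path which are nonzero at $m$. A nonsplit extension between two of these has quotient of larger dimension vector than its submodule. So the Harder--Narasimhan filtration splits on restriction, and $\mathbf a_M$ is the matrix of \cite{KT}. For fixed $\mathbf d$ our mass is proportional to $1/|\Aut M|$. Hence our probabilities are those of \cite[Section 8.5]{KT}.

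Finally, fix the characteristic and $\mathbf d$, and consider the variety of modules in $\cC$ on a fixed vector space. The invariants $\mathbf a_M$ and $\sigma_M$ give two partitions of it into constructible sets. By (i) and (ii), every nonempty part has $q^{-D}(1+O(q))$ points over every finite field of that characteristic, where $D$ depends only on $\mathbf d$. By the Lang--Weil estimate, every part has exactly one geometric component of the top dimension $D$. So the parts of each partition are in bijection with the $D$-dimensional components of the variety. The conditional probabilities tend to $1$ for two parts which share a component, and to $0$ otherwise.
\end{proof}

\end{document}
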